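\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\heading}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\setlist[enumerate]{topsep=4pt,itemsep=3pt,parsep=0pt,leftmargin=*}
\title{Shellsort with Optimal Tail Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Shellsort with $O(\log n)$ random gaps is known to sort every fixed input in $O(n\log n)$ expected comparisons. We strengthen this to the optimal tail bound. We give a distribution on sequences of at most $\log n$ gaps that exceeds $tn$ comparisons with probability at most $t^{-(1/2-\eps)\log t}$, for every input and every $t\ge c_\eps\log n$. No distribution improves the constant $1/2$. More generally, under mild growth conditions, the least probability achievable with $p$ gaps is $n^{-(1+o(1))(1-\sqrt{1-\lambda})}$, where $\lambda=p(\log t/\log n)^2<1$. We also show that failure probability $1/n$ costs $\Theta(n(\log n/\log\log n)^2)$ comparisons.
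\end{abstract}

\section{Introduction}
Shellsort~\cite{shell,knuth} sorts an array of $n$ keys in a series of passes. The pass with \emph{gap} $h$ runs insertion sort inside every residue class of positions modulo $h$. A \emph{gap sequence} is a strictly decreasing list of integers below $n$ that ends in $1$. We write $C(H,A)$ for the number of key comparisons, successful or not, that the gap sequence $H$ makes on the input $A\in\Sn$. Logarithms are natural unless a base is shown.

Every fixed gap sequence needs $\Omega(n(\log n/\log\log n)^2)$ comparisons on some input~\cite{pps,poonen,ps}. Du and Wan~\cite{dw}, and independently Wei~\cite{wei}, recently showed that random gaps avoid this barrier in expectation. They gave distributions on sequences of $O(\log n)$ gaps with $\max_A\E_HC(H,A)=O(n\log n)$.

How often is such a sort slow? The expectation bounds the probability of exceeding $tn$ comparisons only by $O((\log n)/t)$, whereas randomized Quicksort stays within $O(n\log n)$ except with probability $1/n$. Our first theorem gives a log-normal tail, for any number of passes above a constant.

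\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $c\ge1$ with the following property. Let $n\ge c$, let $p\ge c$ be real, and put $\rho\triangleq p/\log n$. There is an explicit distribution on sequences of at most $p$ gaps such that, for all $t\ge c\,p\,n^{c/p}$,
\[
 \max_{A\in\Sn}\ \Pr_H\bigl[C(H,A)>tn\bigr]
 \le\exp\left(-\Bigl(\frac12-\eps\Bigr)\,\rho\,\log^2\frac{t}{\max\{1,\rho\}}\right).
\]
Moreover, $H$ consists of the terms below $n$ of an infinite random sequence whose law depends only on $\eps$ and $\rho$.
\end{theorem}

For $p=\log n$ the bound is $t^{-(1/2-\eps)\log t}$ for all $t\ge ce^c\log n$. Integrating it recovers the main theorem of~\cite{dw}.

The next theorem shows that the constant $1/2$ is optimal. It also finds the exact exponent when the probability is polynomially small, where the answer changes. Let $\delta^*(n,p,t)$ be the minimum of $\max_A\Pr_H[C(H,A)>tn]$ over all distributions on sequences of at most $p$ gaps.

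\begin{theorem}[Exact failure exponent]\label{thm:rate}
Let $n\to\infty$, let $p\ge1$ and $t$ depend on $n$, and put $\rho\triangleq p/\log n$ and $\lambda\triangleq p(\log t/\log n)^2$. Suppose that
\begin{equation}\label{eq:growth}
 t/p\to\infty,\qquad \rho\log(t/p)\to\infty,\qquad \rho\le t^{o(1)} .
\end{equation}
If $\limsup\lambda<1$, then
\[
 \delta^*(n,p,t)=n^{-(1+o(1))\left(1-\sqrt{1-\lambda}\right)} .
\]
In particular, if $\lambda\to0$, then $\delta^*(n,p,t)=\exp\bigl(-(\frac12+o(1))\,\rho\log^2t\bigr)$.
\end{theorem}

The first two conditions in~\eqref{eq:growth} say that $t$ eventually exceeds $cpn^{c/p}$ for each fixed $c$. For comparison, the average cost of $p\le n/2$ passes is $\Omega(pn^{1+1/p})$~\cite{jlv}. When $p=\Theta(\log n)$, all three conditions reduce to $t/\log n\to\infty$.

Extra passes reduce the failure probability, but they cost comparisons themselves. With no limit on the number of passes, the optimal trade-off is as follows.

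\begin{theorem}[Confidence and moments]\label{thm:trade}
The following hold for large $n$, where $\mathcal D$ ranges over all distributions on gap sequences.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Fix $0<\eps<1$. Uniformly for $\exp(-(\log n)^{2-\eps})\le\delta\le1/2$, the least $C_0$ for which some $\mathcal D$ has $\max_A\Pr_{H\sim\mathcal D}[C(H,A)>C_0]\le\delta$ is
\[
 \Theta\left(n\log n\left(1+\frac{\min\{\log(1/\delta),\,\log n\}}{(\log\log n)^2}\right)\right).
\]
\item Uniformly for $1\le q\le\log n/\log\log n$,
\[
 \min_{\mathcal D}\max_A\bigl(\E_{H\sim\mathcal D}\,C(H,A)^q\bigr)^{1/q}
 =\Theta\left(n\log n\left(1+\frac q{\log\log n}\right)\right).
\]
\end{enumerate}
\end{theorem}

Thus the $O(n\log n)$ bound extends from the mean to moments of order $O(\log\log n)$, and to failure probabilities $\exp(-O((\log\log n)^2))$, and no further. At $\delta=1/n$ the optimal cost is $\Theta(n(\log n/\log\log n)^2)$. This is below Pratt's $O(n\log^2n)$ bound~\cite{pratt}, and it shows that the classical worst-case lower bound survives a polynomially small probability of failure. We do not determine the optimal cost for $\delta$ below the range in~(i). In particular, we do not settle the deterministic worst case $\delta=0$.

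Since our distribution does not depend on $n$, one draw serves almost all lengths. Let $H_n$ consist of the terms below $n$ of the infinite sequence in Theorem~\ref{thm:main}, with $\rho=1$ and $\eps=1/4$.

\begin{corollary}\label{cor:infinite}
Almost surely, $\E_{A\sim\mathrm{Unif}(\Sn)}C(H_n,A)=O(n\log n)$ for all $n$ outside a set of density zero. This set contains only finitely many powers of two.
\end{corollary}

\subsection{Random Gap Schedule}\label{sec:schedule}
The schedule has an integer accuracy parameter $m\ge8$ and a density $\rho>0$. Set
\[
 R\triangleq\max\{8,\lceil e^{m^3/\rho}\rceil\},\qquad
 G\triangleq\left\lfloor\frac{\rho\log R}{m+2}\right\rfloor,\qquad
 D\triangleq mG,\qquad \gamma\triangleq1-\frac1m .
\]
Since $\rho\log R\ge m^3$, we have $G\ge1$ and
\begin{equation}\label{eq:param}
 R\le8e^{m^3/\rho},\qquad D\ge\Bigl(1-\frac3m\Bigr)\rho\log R,\qquad
 D+G\le\frac{m+1}{m+2}\,\rho\log R .
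\end{equation}
The \emph{scales} are the numbers $s=2DR^k$ with $k\ge0$. At scale $s$, put $\ell\triangleq s/D$ and let $w$ be the least prime that is at least $2m\ell$. Bertrand's postulate gives $w\le4m\ell$, so $2s\le Gw\le4s$. The scale contributes two groups of gaps.
\begin{enumerate}
\item \textbf{Fixed gaps.} These are $Gw,(G+1)w,\ldots,(2G-1)w$. They lie in $[2s,8s)$.
\item \textbf{Random gaps.} Split $[s,2s)$ into $D$ intervals of $\ell$ consecutive integers. Deleting the multiples of $w$ from an interval leaves a \emph{candidate set} $\I$. Choose one uniform element of each candidate set, independently of all other choices.
\end{enumerate}
Because $2\le\ell<w$, each candidate set has at least $\ell/2$ elements, and they are distinct and nonzero modulo $w$. Because $R\ge8$, different scales use disjoint ranges. To sort $n$ keys, use all the gaps below $n$ in decreasing order, followed by gap $1$. Only scales $s<n$ contribute.

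\subsection{Technical Overview}
\heading{One pass takes a square root.}
Let $K$ be the root-mean-square displacement of the keys, in units of the current scale. We show that one random pass replaces $K$ by a value $K'\le K$ with $\E K'^2=O(K^{1+1/m})$ (Lemma~\ref{lem:contract}). The effect of a $g$-pass is governed by Fourier coefficients at the points $j/g$. We write such a point as $a/w+b/(gw)$, where $ag\equiv-b\pmod w$. For fixed $b$ not divisible by $w$, different candidates $g$ give different residues $a$, so Parseval's identity modulo $w$ bounds the average over $g$. The same fixed gaps serve all $D$ random passes of a scale, and they form only a $1/(m+1)$ fraction of its passes.

\heading{From contraction to a log-normal tail.}
Since $K'\le K$, each random pass reduces a moment of order $q\ge2$ to one of order $q-\gamma$. A change of scale multiplies $K$ by at most $R$. Iterating gives $\E K^q\approx\exp(q^2/(2\rho))$, which are the moments of a log-normal variable (Lemma~\ref{lem:peak}). A martingale argument then shows that a large total cost almost always requires one large value of $K$ (Lemma~\ref{lem:sum}).

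\heading{Inputs that most passes leave unchanged.}
The input $i\mapsto i+\frac S{2\pi}\cos(2\pi i\theta)$ has displacement of order $S$. It is nevertheless $g$-sorted whenever $g\theta$ is within $g/S$ of an integer. For random $\theta$, this holds for all gaps in $[S/t,S]$ with probability at least $\prod g/(2S)$. For a typical $S$ the product is at least about $\exp(-\frac12\rho\log^2t)$, which matches the upper bound.

\heading{Protecting the small scales.}
This attack fails once its probability falls below $1/S$. Conversely, a union bound over frequencies shows that a density of about $2\log S/\log^2t$ gaps per unit of $\log S$ protects scale $S$ on all inputs. To reach failure probability $n^{-\alpha}$, the right density is therefore $2\min\{\alpha\log n,\log S\}/\log^2t$. Integrating over $\log S$ gives $\lambda=2\alpha-\alpha^2$, which is the formula in Theorem~\ref{thm:rate}.

\subsection{Related Work}
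\heading{Expected cost with random gaps.}
From Du and Wan~\cite{dw} we take the quadratic potential, the cost estimate in Lemma~\ref{lem:basic}, and the plan of using fixed gaps before random gaps at each scale. The work closest to our one-pass estimate is that of Wei~\cite{wei} and Pang~\cite{pang}. They analyze rank thresholds through chain heights, a Parseval identity like Lemma~\ref{lem:heights}(iv), and the large sieve. The proof in~\cite{wei} bounds the second moment of the outgoing error linearly in the incoming error for a batch of four passes, averaging over its three preparatory gaps as well. We obtain nearly this contraction from every single random pass, even when its gap comes from a short interval. This is what gives the constant $1/2$ and allows more than $O(\log n)$ passes. Pang~\cite{pang} proves an expected bound $O(pn^{1+4/(p+1/2)})$ with $p$ passes on every input, and Yu~\cite{yu} treats periodic restrictions on the gaps. To our knowledge, none of these works gives sharp tail or higher-moment bounds. We make no attempt to optimize the constant in $n^{c/p}$.

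\heading{Worst-case bounds.}
Pratt~\cite{pratt} and Incerpi and Sedgewick~\cite{is} gave arithmetic constructions with good worst-case cost. Poonen~\cite{poonen}, Plaxton, Poonen, and Suel~\cite{pps}, and Plaxton and Suel~\cite{ps} proved the general lower bounds. The idea of an input that is already sorted at all large gaps goes back to this literature. Zang~\cite{zang} obtained worst-case lower bounds by using Dirichlet's pigeonhole argument to find a frequency $\theta$ with $g\theta$ near an integer for all large gaps $g$. Section~\ref{sec:lower} estimates the measure of such frequencies, with a separate tolerance for each gap.

\heading{Other randomized variants.}
Goodrich~\cite{goodrich} reaches $O(n\log n)$ comparisons with polynomially small failure probability by replacing insertion passes with random matchings. Theorem~\ref{thm:trade} shows that randomizing only the gaps cannot achieve this.

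\section{Analysis of the Random Gap Sequence}\label{sec:analysis}
This section proves Theorem~\ref{thm:main} and Corollary~\ref{cor:infinite}. Write $P_hA$ for the output of an $h$-pass on $A$, and $C_h(A)$ for its number of comparisons. An array is \emph{$k$-sorted} if $A_i\le A_{i+k}$ for all $i$. Sortedness at $k$ and at $k'$ implies sortedness at $k+k'$. We extend every permutation to $\Z$ by $A_i\triangleq i$ for $i\notin[1,n]$. A pass with gap at least $n$ changes nothing, so the analysis may treat such passes as performed. Put
\[
 F(A)\triangleq\sum_i|A_i-i|,\qquad Q(A)\triangleq\sum_i(A_i-i)^2,\qquad
 K_s(A)\triangleq\max\Bigl\{1,\ \frac1s\sqrt{Q(A)/n}\Bigr\}.
\]
We write $e(\theta)\triangleq\exp(2\pi\sqrt{-1}\,\theta)$, and $\|\theta\|$ for the distance from $\theta$ to $\Z$. We use $|1-e(\theta)|\ge4\|\theta\|$, which implies that the average of $e(i\theta)$ over $M$ consecutive integers $i$ has modulus at most $1/(2M\|\theta\|)$. A subscript $+$ denotes the positive part.

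\subsection{Potentials, Cuts, and Heights}
A \emph{cut} is a sequence $x\in\{0,1\}^{\Z}$ that is $0$ far to the left and $1$ far to the right. Let $I(x)$ count the pairs $i<j$ with $x_i=1$ and $x_j=0$. The cuts of $A$ are $x^T_i\triangleq\one[A_i>T]$ for $1\le T\le n$, and the cuts of $P_hA$ are $P_hx^T$. On cuts, $P_h$ preserves the coordinatewise order and commutes with translations.

The first lemma collects known facts~\cite[Lemmas 2.1 and 2.2]{dw}. We include the short proofs.

\begin{lemma}\label{lem:basic}
For every permutation $A$ and gap $h$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q(P_hA)\le Q(A)$ and $Q(A)=2\sum_TI(x^T)$.
\item $C_h(A)\le n+2F(A)/h\le n+2\sqrt{nQ(A)}/h$.
\item If $A$ is $k$-sorted, then $P_hA$ is $k$-sorted.
\end{enumerate}
\end{lemma}
\begin{proof}
Exchanging inverted keys $u>v$ at distance $h$ lowers $Q$ by $2h(u-v)$. A $1$-pass exchanges each inverted pair once and ends with $Q=0$. Hence $Q(A)=2\sum_{i<j}(A_i-A_j)_+=2\sum_TI(x^T)$, proving~(i).

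An $h$-pass makes one comparison for each inverted pair inside a residue class, and at most $n$ others. In an inverted pair at distance $d$, either the left key belongs at least $d/2$ places further right, or the right key belongs at least $d/2$ places further left. Charge the pair to such a key. The key at $i$ receives at most $2|A_i-i|/h$ charges. Together with Cauchy--Schwarz, this proves~(ii).

A cut is $k$-sorted exactly when it is dominated by its translate $(x_{i+k})_i$. The map $P_h$ preserves this relation, proving~(iii).
\end{proof}

The \emph{heights} of a cut $x$ modulo $k$ are $z_r\triangleq\min\{i\equiv r\ (\mathrm{mod}\ k):x_i=1\}$, for $r\in\Z/k\Z$. Let $V_k(x)$ be their variance. For independent uniform residues $r,r'$ we have $V_k(x)=\E(z_{r'}-z_r)_+^2$. The series $X(\zeta)\triangleq\sum_ix_i\zeta^i$ extends to a rational function whose only possible finite poles are $0$ and $1$.

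\begin{lemma}\label{lem:heights}
Let $x$ be a cut with heights $z_r$ modulo $k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x$ is $d$-sorted, then $z_{r+d}\le z_r+d$ for all $r$.
\item If $x$ is $k$-sorted, then $I(x)\le V_k(x)$.
\item Let $h$ be a positive multiple of $k$. If $x_i=1$ whenever $i\ge z_{i\bmod k}+h$, then $V_k(x)\le4I(x)+8h^2$.
\item For every gap $g$, we have $V_g(P_gx)=\sum_{j=1}^{g-1}|X(e(j/g))|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $x$ has a $1$ at $z_r+d$.

For real $y$, let $f(y)$ count the integer pairs $a\ge0$, $b\ge1$ with $a+b<y$. Then $(y-1)_+^2/2\le f(y)\le y_+^2$. In~(ii), the ones of class $r$ and the zeros of class $r'$ form exactly $f((z_{r'}-z_r)/k)$ inversions. Summing over $r,r'$ proves the claim. In~(iii), they form at least $f((z_{r'}-z_r-h)/k)$ inversions. Hence $2I(x)\ge\E(z_{r'}-z_r-2h)_+^2$, and the claim follows from $y_+^2\le2(y-2h)_+^2+8h^2$.

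For (iv), take a multiple $M$ of $g$ with $x_i=1$ for all $i\ge M$. For $0\le r<g$, let $N_r$ count the ones at positions $i<M$ with $i\equiv r\pmod g$. The heights of $P_gx$ modulo $g$ are $z'_r=M+r-gN_r$. If $\zeta^g=1$ and $\zeta\ne1$, then
\[
 \frac1g\sum_{r=0}^{g-1}z'_r\zeta^r=\frac1{\zeta-1}-\sum_{i<M}x_i\zeta^i=-X(\zeta).
\]
Parseval's identity completes the proof.
\end{proof}

\subsection{The Effect of One Random Gap}
Fix a scale $s$, its prime $w$, and one of its candidate sets $\I$. Let $g$ be uniform on $\I$.

\begin{lemma}\label{lem:variance}
If $x$ is a $w$-sorted cut and $\sigma\triangleq\sqrt{V_w(x)}$, then
\[
 \E_gV_g(P_gx)\le s^2+16\pi m\,s\sigma\Bigl(4+\log_+\frac\sigma s\Bigr).
\]
\end{lemma}
\begin{proof}
Let $z_r$ be the heights modulo $w$, and let $\bar z$ be their mean. Since $x$ is $w$-sorted, $X(\zeta)=\sum_r\zeta^{z_r}/(1-\zeta^w)$. For $a\in\Z/w\Z$ and real $\xi$, define
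\[
 S_a(\xi)\triangleq\sum_{r\in\Z/w\Z}e(ar/w)\,e\bigl((z_r-\bar z)\xi\bigr).
\]
We apply Lemma~\ref{lem:heights}(iv). As $g$ and $w$ are coprime, its terms can be indexed by the nonzero residue $b\equiv wj\pmod g$. The terms for $b$ and $-b$ are equal, so the sum is at most twice its part with $1\le b\le g/2$. For such $b$, write $wj=ag+b$. Then
\[
 \frac jg=\frac aw+\frac b{gw},\qquad
 a\equiv a(b,g)\triangleq-bg^{-1}\pmod w,\qquad
 |1-e(wj/g)|\ge\frac{4b}g\ge\frac{2b}s .
\]
Using $z_r\equiv r\pmod w$, and adding nonnegative terms to extend the range of $b$, we obtain
\begin{equation}\label{eq:recip}
 V_g(P_gx)\le\frac{s^2}2\sum_{b=1}^s\frac1{b^2}\Bigl|S_{a(b,g)}\Bigl(\frac b{gw}\Bigr)\Bigr|^2 .
\end{equation}
Since $|S_a|\le w$, the terms with $w\mid b$ contribute at most $\pi^2s^2/12\le s^2$.

Now fix $b$ with $w\nmid b$. As $g$ runs through $\I$, the residues $a(b,g)$ are distinct and nonzero. The points $b/(gw)$ lie in a closed interval $J\subset(0,b/(sw)]$ of length at most $b/(swD)$. Put $\nu\triangleq2\pi\sigma/(sw)$ and $\phi(b)\triangleq\min\{\nu,1/b\}$. Parseval's identity gives
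\[
 \sum_a|S_a(\xi)|^2=w^2,\qquad \sum_a|S_a'(\xi)|^2=(2\pi\sigma w)^2 .
\]
For $a\ne0$, subtracting $1$ from each factor $e((z_r-\bar z)\xi)$ does not change $S_a(\xi)$. Therefore we also have $\sum_{a\ne0}|S_a(\xi)|^2\le(2\pi\sigma\xi w)^2$, and so
\[
 \sum_{a\ne0}|S_a(\xi)|^2\le w^2b^2\phi(b)^2\qquad(\xi\in J).
\]
We remove the dependence of $\xi$ on $g$ as in Gallagher's proof of the large sieve~\cite{gallagher}. For any $\xi_0\in J$, we have $\max_J|S_a|^2\le|S_a(\xi_0)|^2+2\int_J|S_a||S_a'|$. Summing over $a\ne0$, applying Cauchy--Schwarz, and using $|\I|\ge\ell/2$ gives
\[
 \frac1{b^2}\,\E_g\Bigl|S_{a(b,g)}\Bigl(\frac b{gw}\Bigr)\Bigr|^2
 \le\frac2{\ell b^2}\sum_{a\ne0}\max_J|S_a|^2
 \le\frac{2w^2}\ell\Bigl(\phi(b)^2+\frac{2\nu\phi(b)}D\Bigr).
\]
The function $\phi$ is nonincreasing. Comparison with its integrals from $0$ yields $\sum_{b\ge1}\phi(b)^2\le2\nu$ and $\sum_{b=1}^s\phi(b)\le1+\log_+(\nu s)$. Substituting into~\eqref{eq:recip},
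\[
 \E_gV_g(P_gx)\le s^2+4\pi\,\frac w\ell\,s\sigma\Bigl(1+\frac{1+\log_+(\nu s)}D\Bigr).
\]
Finally, $w/\ell\le4m$, $\nu s=2\pi\sigma/w\le\pi D\sigma/s$, and $1+\log(\pi D)\le3D$.
\end{proof}

\begin{lemma}[Contraction in one pass]\label{lem:contract}
There is a constant $B\ge1$, depending only on $m$, such that every permutation $A$ that is sorted at the fixed gaps of scale $s$ satisfies
\[
 \E_gK_s(P_gA)^2\le B\,K_s(A)^{1+1/m}.
\]
\end{lemma}
\begin{proof}
Let $x$ be a cut of $A$, with heights $z_r$ modulo $w$, and put $h\triangleq Gw\le4s$. Let $\tilde x$ be the $w$-sorted cut with the same heights. Every multiple of $w$ that is at least $h$ is a sum of fixed gaps, so $x$ is sorted at all these multiples. It follows that
\begin{equation}\label{eq:sandwich}
 \tilde x_{i-h}\le x_i\le\tilde x_i\qquad(i\in\Z).
\end{equation}
By Lemma~\ref{lem:heights}(iii), $\sigma^2\triangleq V_w(\tilde x)=V_w(x)\le4I(x)+128s^2$.

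The inequalities~\eqref{eq:sandwich} survive the $g$-pass. Thus the heights $u_r$ of $P_gx$ and $\tilde u_r$ of $P_g\tilde x$ modulo $g$ satisfy $\tilde u_r\le u_r\le\tilde u_{r-h}+h$. If $\bar u$ is the mean of the $\tilde u_r$, then
\[
 (u_r-\bar u)^2\le(\tilde u_r-\bar u)^2+(\tilde u_{r-h}+h-\bar u)^2 .
\]
Averaging over $r$ and using Lemma~\ref{lem:heights}(ii) gives
\[
 I(P_gx)\le V_g(P_gx)\le2V_g(P_g\tilde x)+h^2 .
\]
Apply Lemma~\ref{lem:variance} to $\tilde x$, and use $\log_+y\le my^{1/m}$. For some $B'$ depending only on $m$,
\[
 \E_gI(P_gx)\le B's^2\bigl(1+I(x)/s^2\bigr)^{(1+1/m)/2}.
\]
The exponent is less than $1$. Averaging over the $n$ cuts, Jensen's inequality and Lemma~\ref{lem:basic}(i) give
\[
 \frac{\E_gQ(P_gA)}{ns^2}\le2B'\Bigl(1+\frac{Q(A)}{2ns^2}\Bigr)^{(1+1/m)/2}\le4B'K_s(A)^{1+1/m}.
\]
So $B\triangleq1+4B'$ suffices.
\end{proof}

\subsection{Moments and Total Comparisons}
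Fix an input, and assume $n>2D$, so that some scale is below $n$. For use in Section~\ref{sec:fixed}, we allow each scale $s$ to carry additional deterministic gaps in $[2s,8s)$. Number the random passes of the scales below $n$ as $1,\ldots,N$, in execution order. Let $Y_i$ be the value of $K_s$ just after random pass $i$, where $s$ is the scale of that pass, and put $Y_0\triangleq1$. Set $R_i\triangleq R$ if pass $i$ is the first random pass of its scale, and $R_i\triangleq1$ otherwise. Write $\E_{i-1}$ for expectation conditional on the first $i-1$ draws.

The array entering random pass $i$ is determined by the earlier draws. By Lemma~\ref{lem:basic}, it is sorted at the fixed gaps of its scale and has $K_s\le R_iY_{i-1}$. For $i=1$ this uses $Q\le n^3$ and $Rs\ge n$. Thus $Y_i\le R_iY_{i-1}$. Combining this with Lemma~\ref{lem:contract}, and noting that $1+1/m=2-\gamma$, gives
\begin{equation}\label{eq:moment}
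 \E_{i-1}Y_i^q\le B\,(R_iY_{i-1})^{q-\gamma}\qquad(q\ge2).
\end{equation}

\begin{lemma}\label{lem:peak}
For every $i\le N$ and every integer $j\ge1$,
\[
 \Pr\bigl[Y_i>B^2R^{j+1}\bigr]\le R^{4-\gamma Dj^2/2}.
\]
Consequently, for every $\tau>1$,
\[
 \Pr\bigl[Y_i>B^2R^2\tau^\gamma\bigr]\le R^4\exp\Bigl(-\Bigl(\frac12-\frac3m\Bigr)\rho\log^2\tau\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\mu(q)\triangleq\max_{0\le i\le N}\E Y_i^q$, which is finite and at least $1$. Since $2-\gamma\le3/2$, inequality~\eqref{eq:moment} and Jensen's inequality give $\mu(2)\le BR^{3/2}\mu(2)^{3/4}$. Hence $\mu(2)\le B^4R^6$.

Put $q_j\triangleq2+j\gamma D$. Starting from $\E Y_i^{q_j}$, apply~\eqref{eq:moment} $D$ times, or until the index reaches $0$. At most one of these steps has a factor $R_i\ne1$. Therefore $\mu(q_j)\le B^DR^{q_j}\mu(q_{j-1})$, and by induction
\[
 \mu(q_j)\le B^{4+jD}R^{6+2j+\gamma Dj(j+1)/2}.
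\]
Divide by $(B^2R^{j+1})^{q_j}=B^{4+2\gamma jD}R^{2+2j+\gamma Dj(j+1)}$. As $2\gamma\ge1$, Markov's inequality proves the first claim. For the second, take $j\triangleq\lceil\gamma\log\tau/\log R\rceil$, and use~\eqref{eq:param} and $\gamma^3(1-3/m)\ge1-6/m$.
\end{proof}

\begin{lemma}\label{lem:sum}
For all $y\ge1$ and $L>0$,
\[
 \Pr\Bigl[\max_iY_i\le y\ \text{ and }\ \sum_{i=1}^NY_i>256B^2R^3N+2yL\Bigr]\le e^{-L}.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:moment} with $q=2$,
\[
 \E_{i-1}Y_i\le\sqrt B\,(RY_{i-1})^{3/4}\le Y_{i-1}/4+64B^2R^3 .
\]
The last step follows by considering separately whether $Y_{i-1}\ge256B^2R^3$. Put $Z_i\triangleq\min\{Y_i/y,1\}$. Since $e^z\le1+2z$ on $[0,1]$, we have $\E_{i-1}e^{Z_i}\le\exp(2\E_{i-1}Y_i/y)$. Thus $\exp\sum_i(Z_i-2\E_{i-1}Y_i/y)$ has expectation at most $1$, and it exceeds $e^L$ with probability at most $e^{-L}$. If it is at most $e^L$ and $\max_iY_i\le y$, then
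\[
 \sum_{i=1}^NY_i\le2\sum_{i=1}^N\E_{i-1}Y_i+yL\le\frac12\sum_{i=1}^NY_i+128B^2R^3N+yL ,
\]
where we used $Y_0\le Y_N$. Rearranging proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cost}
Every pass of a scale costs at most $3RnY_i$ comparisons, where $i$ is any random pass of the preceding scale, or $i=0$ for the top scale. If every scale has at most $\omega D$ passes, where $\omega\ge1$, then
\[
 C(H,A)\le3\omega Rn\Bigl(D+\sum_{i=1}^NY_i\Bigr).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(ii), a pass with gap at least $s$ costs at most $3nK_s$. The first claim follows because $K_s\le RK_{Rs}$ and $Q$ never increases. For the second, average this bound over the $D$ random passes of the preceding scale. The final $1$-pass follows scale $2D$, so it costs at most $n+4DnY_N$. This is at most $5n$ times the sum of the $Y_i$ at that scale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
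Use the schedule with $m\triangleq\max\{8,\lceil4/\eps\rceil\}$ and no additional gaps. We take $c$ sufficiently large in terms of $m$. By~\eqref{eq:param}, $\log R/\log n\le\log8/\log n+m^3/p$, which is small for large $c$. There are at most $1+\log n/\log R$ scales below $n$. Counting all their gaps and the final gap gives at most
\[
 1+\frac{m+1}{m+2}\,p\Bigl(1+\frac{\log R}{\log n}\Bigr)\le p .
\]
Likewise $D\le p$. If $n\le2D$, the only gap is $1$, and $C(H,A)\le n^2\le2pn\le tn$. Assume from now on that $n>2D$, so $D\le N\le p$.

Put $\tau\triangleq t/\max\{1,\rho\}$, $L\triangleq\rho\log^2\tau$, and $y\triangleq B^2R^2\tau^\gamma$. Apply Lemmas~\ref{lem:peak}--\ref{lem:cost} with $\omega=2$. Except with probability at most
\begin{equation}\label{eq:fail}
 e^{-L}+pR^4e^{-(1/2-3/m)L}\le2pR^4e^{-(1/2-3/m)L},
\end{equation}
we have $C(H,A)/n\le1542B^2R^4p+12RyL$.

The first term is at most $t/2$, because $R\le8n^{m^3/p}$ and $t\ge cpn^{c/p}$. For the second, the hypothesis on $t$ gives $\tau\ge ce^{c/\rho}$, and hence $R\le\tau^{1/(4m)}$. Therefore
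\[
 12RyL\le12B^2\tau^{1-1/(4m)}\rho\log^2\tau\le\rho\tau/2\le t/2 .
\]
Finally, $\rho\log\tau\ge c$ and $\tau\ge c$ imply
\[
 \log(2pR^4)\le\log t\le\log\tau+\rho\le L/m .
\]
So the probability in~\eqref{eq:fail} is at most $e^{-(1/2-4/m)L}\le e^{-(1/2-\eps)L}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Let $\overline C_n$ be the average cost of $H_n$ over uniform inputs, and put $t_0\triangleq ce^c\log n$. By Jensen's inequality and Theorem~\ref{thm:main}, for large $n$,
\[
 \Pr\bigl[\overline C_n>(t_0+1)n\bigr]\le\E\bigl(\overline C_n/n-t_0\bigr)_+
 \le\int_{t_0}^\infty e^{-(\log t)^2/4}\,dt\le e^{-(\log\log n)^2/5}.
\]
These bounds are summable over the powers of two, and they are summable over all $n$ with weights $1/n$. Almost surely, the exceptional lengths therefore include finitely many powers of two and have a finite sum of reciprocals. The latter implies density zero.
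\end{proof}

\section{A Lower Bound for Every Gap Distribution}\label{sec:lower}
We construct one distribution on inputs that is hard for every gap sequence. Averaging, as in Yao's principle~\cite{yao}, then gives a hard fixed input for every distribution on gap sequences. For $0<S\le n$ and $\theta\in\mathbb R/\Z$, let $A^{S,\theta}$ be the permutation that ranks the numbers
\[
 f(i)\triangleq i+\frac S{2\pi}\cos(2\pi i\theta),\qquad1\le i\le n,
\]
giving the earlier position the lower rank in a tie. Let $t\ge1$ and put $\kappa\triangleq10^5t$.

\begin{lemma}\label{lem:wave}
Suppose that $\|2\theta\|\ge2000/S$, and that $\|g\theta\|\le g/S$ for every gap $g$ of $H$ in $[S/\kappa,S/2]$. Then $C(H,A^{S,\theta})>tn$.
\end{lemma}
\begin{proof}
We have $f(i+g)-f(i)\ge g-S\|g\theta\|$. The right side is nonnegative for every gap $g\ge S/\kappa$ of $H$, automatically so when $g>S/2$. By Lemma~\ref{lem:basic}(iii), these passes make no exchanges.

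We next count inversions. The first hypothesis forces $S\ge4000$, so $M\triangleq\lfloor S/100\rfloor\ge S/200$. Thus $M\|2\theta\|\ge10$ and $M\|\theta\|\ge5$. On any block of $M$ consecutive positions, $c_i\triangleq\cos(2\pi i\theta)$ therefore has mean in $[-0.1,0.1]$ and mean square at least $0.475$. Since $|c_i|\ge c_i^2$, its positive and negative parts both have mean at least $0.18$. Hence the block has at least $M/10$ positions with $c_i\ge0.08$, and at least $M/10$ with $c_i\le-0.08$.

A position of the first kind and a position of the second kind in the next block form an inversion, because $0.16S/(2\pi)>2M$. A partition into such blocks has at least $n/(2M)$ adjacent pairs of complete blocks. So there are at least $nM/200\ge nS/40000$ inversions. Every exchange has distance less than $S/\kappa$, and it removes fewer than $2S/\kappa$ inversions. Sorting therefore takes more than $\kappa n/80000>tn$ exchanges, each of which uses a comparison.
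\end{proof}

Assume $U\triangleq\log n-9>0$. Let $\mathcal A$ be the law of $A^{S,\theta}$ when $u=\log S$ is uniform on $[9,\log n]$ and $\theta$ is independent and uniform.

\begin{lemma}\label{lem:lower}
Let $0<L\le U$ and $0<\eta<1$. Suppose that $H$ has at most $p$ gaps in $[1,n/2]$, and that
\begin{equation}\label{eq:budget}
 p\log^2(2\kappa)\le2(1-\eta)LU-L^2 .
\end{equation}
Then $\Pr_{A\sim\mathcal A}[C(H,A)>tn]\ge\eta e^{-L}/2$.
\end{lemma}
\begin{proof}
For $S=e^u$, define
\[
 \Lambda(u)\triangleq\sum_{g\in H\cap[S/\kappa,\,S/2]}\log\frac{2S}g .
\]
For each gap $g$ in this sum, split the circle into $\lceil S/g\rceil\le2S/g$ equal arcs, and record which arc contains $g\theta$. Some record is shared by a set of $\theta$ of measure at least $e^{-\Lambda(u)}$. Subtracting one element of this set from all of them gives a set of the same measure on which $\|g\theta\|\le g/S$ for all these gaps. The set where $\|2\theta\|<2000/S$ has measure at most $4000e^{-u}$. By Lemma~\ref{lem:wave},
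\[
 \Pr_\theta\bigl[C(H,A^{S,\theta})>tn\bigr]\ge e^{-\Lambda(u)}-4000e^{-u}.
\]
Let $E$ be the set of $u\in[9,\log n]$ with $\Lambda(u)\le\min\{L,u-9\}$. Since $4000e^{-9}<1/2$, the right side is at least $e^{-L}/2$ on $E$.

Only gaps at most $n/2$ contribute to $\int_9^{\log n}\Lambda(u)\,du$, and each contributes at most $\frac12\log^2(2\kappa)$. Therefore
\[
 LU-\frac{L^2}2=\int_9^{\log n}\min\{L,u-9\}\,du\le\frac p2\log^2(2\kappa)+L|E| .
\]
By~\eqref{eq:budget}, $|E|\ge\eta U$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rate}]
Put $\alpha\triangleq1-\sqrt{1-\lambda}$, so that $2\alpha-\alpha^2=\lambda$ and $\alpha\ge\lambda/2$. Fix $\eps>0$ so small that $(1+\eps)\alpha\le1-\eps$ for large $n$. With $L\triangleq(1+\eps)\alpha U$ and $\eta\triangleq\eps^2/4$,
\[
 2(1-\eta)LU-L^2\ge\bigl(\lambda+\eps\alpha(2-(2+\eps)\alpha)-\eps^2\alpha\bigr)U^2\ge(1+\eps^2/2)\lambda U^2 .
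\]
Since $t\to\infty$, the left side of~\eqref{eq:budget} is $(1+o(1))\lambda U^2$. So for large $n$, Lemma~\ref{lem:lower} applies to every sequence of at most $p$ gaps, and $\delta^*(n,p,t)\ge\eta e^{-L}/2$. Also $\alpha\log n\ge\frac12\rho\log^2t\to\infty$. Hence $\delta^*(n,p,t)\ge n^{-(1+\eps+o(1))\alpha}$, and $\eps$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:trade}]
A comparison sort needs $\Omega(n\log n)$ comparisons to finish on half of all inputs. This gives the term $n\log n$ in both parts.

For the other terms, take $t\triangleq\log^3n$ and $\eta\triangleq1/4$. For $0<L\le U$, condition~\eqref{eq:budget} holds with
\[
 p\triangleq\frac{LU}{2\log^2(2\kappa)}=\Theta\Bigl(\frac{L\log n}{(\log\log n)^2}\Bigr).
\]
A pass with gap at most $n/2$ makes at least $n/2$ comparisons. Thus every gap sequence either costs at least $pn/2$ on all inputs, or costs more than $n\log^3n$ with probability at least $e^{-L}/8$ under $\mathcal A$. Note that $p\le\log^2n$.

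For (i), we may assume $\log(1/\delta)\ge6$. Take $L\triangleq\min\{U,\log(1/\delta)-3\}$. Then $e^{-L}/8>\delta$, so $C_0\ge pn/2$. For (ii), take $L\triangleq\frac12q\log\log n$, which is at most $U$ for large $n$. Every gap sequence then satisfies
\[
 \bigl(\E_{A\sim\mathcal A}C(H,A)^q\bigr)^{1/q}\ge\min\bigl\{pn/2,\ n(\log n)^{5/2}/8\bigr\}=pn/2 .
\]
Averaging the $q$-th power over $H$ completes the proof.
\end{proof}

\section{Constructing Additional Fixed Gaps}\label{sec:fixed}
For very small failure probabilities, we add deterministic gaps that limit the displacement on every input. We find them by a union bound over characters, the standard way to show that random abelian Cayley graphs expand~\cite{ar}.

\begin{lemma}\label{lem:safety}
Let $k\ge1$, $a\ge36$, $1\le b\le a$, and $1\le M<a^2/2$ be integers, and put $u_i\triangleq ba^i$. There is a nonempty set of integers $\Gamma\subset\bigcup_{i\ge1}[u_i,4u_i)$ with
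\[
 |\Gamma|\le(M+k+1)^2/k^2+8(M+k)
\]
and the following property. In every gap sequence that contains $\Gamma\cap[1,n)$, and on every input, each pass with gap $g<u_M$ makes at most $73|\Gamma|a^{k+2}n$ comparisons.
\end{lemma}
\begin{proof}
At each level $1\le i\le M+k$, put into $\Gamma$ a prime $w_i\in[u_i,2u_i]$ and $d_i\triangleq\lceil2i/k^2\rceil+6$ independent uniform integers from $[2u_i,4u_i)$. The size bound follows by summation.

Fix $i\le M$ and $0<j<w_i$. For $0\le l<k$, say that a draw $v$ at level $i+l$ \emph{detects} $(i,j)$ if $\|vj/w_i\|\ge a^{l-k}$. The draw takes each residue modulo $w_i$ with probability at most $2/w_i$. So it fails to detect $(i,j)$ with probability at most $4a^{l-k}+2a^{-i}$. If $i\ge k$, all the draws fail with probability at most
\[
 \prod_{l=0}^{k-1}(6a^{l-k})^{d_i}\le a^{-k^2d_i/2}\le a^{-i-3}.
\]
If $i<k$, they all fail with probability at most $(6/a)^{6k}\le a^{-3k}\le a^{-i-3}$. Since $w_i\le2a^{i+1}$, the sum of these probabilities over all $(i,j)$ is at most $2M/a^2<1$. Fix an outcome in which every pair is detected.

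Consider the array $A$ entering a pass with gap $g<u_M$. Let $i\ge1$ be least with $u_i>g$, so that $u_i\le a^2g$. The array is sorted at every gap of level at least $i$. Let $x^T$ be one of its cuts, with heights $z_r$ modulo $w_i$, and define $\Delta(d)\triangleq\E_r|z_{r+d}-z_r|$. The differences $z_{r+d}-z_r$ have mean zero. By Lemma~\ref{lem:heights}(i), $\Delta(d)\le2d$ whenever $A$ is $d$-sorted.

For integers $z,z'$, we have $|z-z'|=\sum_{y\in\Z}(\one[z>y]-\one[z'>y])^2$. Applying Parseval's identity for each $y$ gives numbers $\beta_j\ge0$, independent of $d$, with
\[
 \Delta(d)=\sum_{0<j<w_i}\beta_j\Bigl(1-\cos\frac{2\pi jd}{w_i}\Bigr).
\]
Averaging over all residues $d$ shows that $\sum_j\beta_j=\E|z_r-z_{r'}|$. Now take a draw $v$ at level $i+l$, and average over $d=v,2v,\ldots,a^{k-l}v$. The array is sorted at these distances, which are at most $4u_{i+k}$. If $v$ detects $(i,j)$, the average cosine at $j$ is at most $1/2$. So the frequencies detected by $v$ have total weight at most $16u_{i+k}$. Every frequency is detected, and hence $\E|z_r-z_{r'}|\le16|\Gamma|u_{i+k}$.

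Since $x^T$ is $w_i$-sorted, for some $r'$ it differs from the sorted cut with first $1$ at $z_{r'}$ in at most
\[
 \sum_r\Bigl(\frac{|z_r-z_{r'}|}{w_i}+1\Bigr)\le18|\Gamma|u_{i+k}
\]
positions. The number $\mu_T$ of ones of $x^T$ at positions at most $T$ equals its number of zeros at positions above $T$. Any sorted cut disagrees with $x^T$ on all of one of these two groups, so $\mu_T\le18|\Gamma|u_{i+k}$. Thus
\[
 F(A)=2\sum_T\mu_T\le36|\Gamma|a^{k+2}gn ,
\]
and Lemma~\ref{lem:basic}(ii) gives the claim.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rate}]
By passing to subsequences, we may assume $\lambda\to\lambda_0\in[0,1)$. Since $\sqrt{\lambda p}=\rho\log t\to\infty$, we have $p\to\infty$. If $\lambda_0=0$, then $(1-\sqrt{1-\lambda})\log n\sim\frac12\rho\log^2t$. By~\eqref{eq:growth}, Theorem~\ref{thm:main} applies for every fixed $\eps$ and gives the result.

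Suppose $\lambda_0>0$, and put $W\triangleq(\log n/\log t)^2$, so that $p\sim\lambda_0W$. Then $W\to\infty$, which means $t=n^{o(1)}$. Also $\log n=\rho\log^2t/\lambda\le t^{o(1)}$, and hence $p\le t^{o(1)}$. Fix $0<\alpha<1-\sqrt{1-\lambda_0}$ and $m\ge8$. Since $2\alpha-\alpha^2<\lambda_0$, we can fix $k$ with
\begin{equation}\label{eq:k}
 2\alpha(1-\alpha)+\alpha^2(1+3/k)^2<\lambda_0 .
\end{equation}

\heading{The gaps.}
Take the schedule of Section~\ref{sec:schedule} with density $\rho'\triangleq2\alpha W/\log n=\Theta(\rho)$. By~\eqref{eq:growth} and~\eqref{eq:param}, its parameters $R$ and $D$ are $t^{o(1)}$. Keep only the scales with $n^\alpha\le s<n$. They contain at most
\[
 \rho'\bigl((1-\alpha)\log n+\log R\bigr)=\bigl(2\alpha(1-\alpha)+o(1)\bigr)W
\]
gaps. Next let $a$ be the largest power of $R$ not exceeding $t^{1/(k+3)}$, let $b\triangleq4D$, and let $M$ be least with $ba^M\ge8n^\alpha$. Then $a=t^{1/(k+3)-o(1)}$ and $M\sim(k+3)\alpha\sqrt W\le t^{o(1)}$. For large $n$, Lemma~\ref{lem:safety} applies and gives $|\Gamma|\le(\alpha^2(1+3/k)^2+o(1))W$. Let $H$ consist of the gaps below $n$ from these two sources, together with $1$. By~\eqref{eq:k}, it has at most $p$ gaps.

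\heading{The comparisons.}
Each pass with gap below $u_M$ costs at most $nt^{(k+2)/(k+3)+o(1)}$, by Lemma~\ref{lem:safety}. Each range $[u_i,4u_i)$ equals $[2s,8s)$ for the scale $s=2Da^i$. So every gap at least $u_M$ belongs to a retained scale, possibly as an additional deterministic gap. Dropping the lower scales does not affect the retained passes. By Lemma~\ref{lem:peak} with $\tau=t$ and by Lemma~\ref{lem:cost}, these passes all cost at most $nt^{\gamma+o(1)}$, except with probability at most
\[
 pR^4\exp\Bigl(-\Bigl(\frac12-\frac3m\Bigr)\rho'\log^2t\Bigr)=n^{-(1-6/m)\alpha+o(1)} .
\]
There are at most $p\le t^{o(1)}$ passes, so outside this event the total cost is $o(tn)$. Letting $m\to\infty$ and $\alpha\to1-\sqrt{1-\lambda_0}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:trade}]
For $\rho\ge1$, use Theorem~\ref{thm:main} with its error parameter equal to $1/4$, and put $t_0\triangleq ce^c\rho\log n$. For every input and every $v\ge1$,
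\[
 \Pr\bigl[C(H,A)>vt_0n\bigr]\le\exp\Bigl(-\frac\rho4(\log v+\log\log n)^2\Bigr).
\]
With $\rho\triangleq1+4q/\log\log n$, the right side is at most $v^{-2q}$. Integration gives $\E C(H,A)^q\le2(t_0n)^q$, which proves~(ii). With $\rho\triangleq1+4\log(1/\delta)/(\log\log n)^2$ and $v=1$, the right side is at most $\delta$. This proves~(i) for $\delta\ge1/n$.

It remains to reach failure probability $e^{-L}$, where $L\triangleq(\log n)^{2-\eps}$, with $O(n(\log n/\log\log n)^2)$ comparisons. Implied constants may now depend on $\eps$. Take the schedule with $m=8$ and $\rho\triangleq\log n/(\log\log n)^2$. For large $n$ it has $R=8$, $D=\Theta(\rho)$, and $N=O(\rho\log n)$. Let $a$ be the largest power of $8$ not exceeding $(\log n)^{\eps/4}$. We add $O(D)$ deterministic gaps to each scale so that $\max_iY_i\le a^3$ always holds.

\heading{The additional gaps.}
For each scale $s<n$ of the form $2Da^i$, choose a prime $w'\in[2s,4s)$. Draw $2d$ independent uniform nonzero residues $b$ modulo $w'$, where $d\triangleq\lceil2\log_a(4n)\rceil$. For fixed $j\ne0$, each satisfies $\|bj/w'\|<1/a$ with probability at most $4/a$. The probability that at least $d$ of them do so is at most $(16/a)^d\le1/(4n)$, once $a\ge256$. We can therefore fix the list so that, for every $j\ne0$, at least half its entries satisfy $\|bj/w'\|\ge1/a$.

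Add the gap $w'$. For each $b$ in the list, add one gap congruent to $b$ and one congruent to $-b$ modulo $w'$. Spread these $4d$ gaps evenly over the ranges $[2s',8s')$ of the $\log_8a$ scales $s\le s'<as$. Each such range contains every residue modulo $w'$. Every scale receives $O(1+d/\log a)=O(D)$ gaps.

\heading{The displacement bound.}
After the deterministic passes of scale $s$, the array is sorted at all these gaps, which are less than $as$. By Lemma~\ref{lem:heights}(i), the heights modulo $w'$ of any of its cuts $x$ satisfy $|z_{r+b}-z_r|\le as$ for each listed $b$. Parseval's identity gives
\[
 a^2s^2\ge\E_b\E_r(z_{r+b}-z_r)^2\ge V_{w'}(x)\,\min_{j\ne0}\E_b|1-e(bj/w')|^2\ge\frac8{a^2}\,V_{w'}(x).
\]
By Lemmas~\ref{lem:basic}(i) and~\ref{lem:heights}(ii), $K_s\le a^2$ from then on. This also holds trivially when $s\ge n$. Every scale lies within a factor $a$ below one of the form $2Da^i$, so $\max_iY_i\le a^3$.

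Apply Lemma~\ref{lem:sum} with $y=a^3$ and Lemma~\ref{lem:cost} with $\omega=O(1)$. Except with probability $e^{-L}$, the cost is $O(n(\rho\log n+a^3L))$. Since $a^3L\le(\log n)^{2-\eps/4}$, this is $O(n(\log n/\log\log n)^2)$.
\end{proof}

\section*{Declaration of AI use}
This paper, including its proofs, was produced by an AI system.

\end{document}
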